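\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MK}{{M,\mathcal{K}}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Analytic torsion for $K3^{[2]}$-type fourfolds with involution: a short proof of invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof that Imaike's torsion invariant of a $K3^{[2]}$-type manifold with antisymplectic involution does not depend on the K\"ahler metric.
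The Fujiki relation splits the invariant into a corrected Quillen norm and a factor determined by periods, and one integration by parts finishes the proof.
Neither Ricci-flat metrics nor families are needed for this.
The same splitting yields the formula for the complex Hessian.
We also correct a sign in the definition of the invariant.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Ray--Singer \cite{RS} defined holomorphic analytic torsion, and Quillen \cite{Qu} used it to put a metric on the determinant of cohomology.
Bismut--Gillet--Soul\'e \cite{BGS} described how this metric varies, through an anomaly formula for a change of K\"ahler metric and a curvature formula for a holomorphic family.
The equivariant versions are due to Bismut \cite{Bi} and Ma \cite{Ma}.

When the canonical bundle is trivial, certain products of torsions can be normalized so as to depend only on the complex structure.
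This was done by Yoshikawa \cite{Yo} for K3 surfaces with involution, and by Fang--Lu--Yoshikawa \cite{FLY} and Eriksson--Freixas i Montplet--Mourougane \cite{EFM} for the BCOV torsion of Calabi--Yau manifolds.
Imaike \cite{I1} found such an invariant for $K3^{[2]}$-type manifolds with involution and studied it further in \cite{I2}, \cite{I3}.
Our purpose is to simplify the proofs of the main results of \cite{I1}, which we now state.

\bigskip

Let $X$ be a manifold of $K3^{[2]}$-type, that is, a compact K\"ahler deformation of the Hilbert square of a K3 surface.
Let $\eta$ be a holomorphic symplectic form on $X$, and let $\iota$ be a holomorphic involution with $\iota^*\eta=-\eta$.
Its fixed locus $F=X^\iota$ is a smooth surface, which may be disconnected.
Put $t=\Tr(\iota^*|_{H^{1,1}(X)})$.
Following Joumaah \cite{Jo}, we label the deformation type of $(X,\iota)$ by a pair $(M,\mathcal K)$, where $M$ is the invariant sublattice of $H^2(X,\mathbb Z)$ and $\mathcal K$ is a K\"ahler-type chamber in $M_{\mathbb R}$.

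Choose an $\iota$-invariant K\"ahler form $\omega$.
Put $\vol(X)=\int_X\omega^4/4!$, and let $\vol(F)$ be the product of the volumes of the components of $F$.
Let $\vol_{L^2}(H^1(F,\mathbb Z))$ be the $L^2$ Gram determinant of a basis of the lattice $H^1(F,\mathbb Z)$.
Using the Chern forms of $\omega$, set
\begin{gather}
\Omega=c_1(TF)^2-8c_2(TF)-c_1(TX)|_F^2+3c_2(TX)|_F,\notag\\
\varphi=\frac{\omega^4/4!}{\eta^2\wedge\bar\eta^2}\cdot\frac{\int_X\eta^2\wedge\bar\eta^2}{\vol(X)},
\qquad
A=\exp\Bigl[-\frac1{48}\int_F(\log\varphi)\,\Omega\Bigr].\label{e:A}
\end{gather}
With $\tau_\iota$ and $\tau$ denoting equivariant and ordinary analytic torsion, define
\[
\tau_\MK(X,\iota)=\tau_\iota(\Omega^1_X)\,\vol(X)^{\frac{(t-1)(t-7)}{16}}A\cdot
\tau(\OO_F)^{-2}\vol(F)^{-2}\vol_{L^2}(H^1(F,\mathbb Z)).
\]

\begin{thm}[{cf.\ \cite[Theorem 0.1]{I1}}]\label{t:main}
All $\iota$-invariant K\"ahler forms on $X$ give the same value of $\tau_\MK(X,\iota)$.
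Thus this number is an invariant of the pair $(X,\iota)$.
\end{thm}

The coefficient $-1/48$ in \eqref{e:A} is printed as $+1/48$ in \cite[\S3.2]{I1} and as $1$ in the introduction of that paper.
The correction is necessary: by Remark~\ref{r:sign}, Theorem~\ref{t:main} is false for every other coefficient.
Since $\varphi=1$ for a Ricci-flat metric, the invariant is still the one intended in \cite{I1}.

Let $P$ be the period map for pairs of type $(M,\mathcal K)$.
Its image $\mathcal M^\circ_\MK$ is open in an orthogonal modular variety and carries the Bergman form $\omega_{\mathcal M_\MK}$; see \S\ref{ss:periods}.

\begin{thm}[{cf.\ \cite[Theorem 0.2]{I1}}]\label{t:hess}
The invariant $\tau_\MK$ descends to a smooth function on $\mathcal M^\circ_\MK$, and
\[
-dd^c\log\tau_\MK=\frac{(t+1)(t+7)}8\,\omega_{\mathcal M_\MK}+\sigma_\MK .
\]
Here $\sigma_\MK$ is a smooth $(1,1)$-form with the following property.
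If $\pi:\X\to S$ is the Kuranishi family of a pair of type $(M,\mathcal K)$ and $\F=\X^\iota$, then
\begin{equation}\label{e:sigma}
P^*\sigma_\MK=c_1(\pi_*\Omega^1_{\F/S},h_{L^2})-c_1(R^1\pi_*\OO_\F,h_{L^2})-2c_1(\pi_*K_{\F/S},h_{L^2}).
\end{equation}
\end{thm}

For completeness we include Imaike's application.

\begin{thm}[{cf.\ \cite[Theorem 0.3]{I1}}]\label{t:iso}
Assume that $t\ne-1,-7$ and that $H^1(F,\OO_F)=H^2(F,\OO_F)=0$ for all pairs of type $(M,\mathcal K)$.
Then $\mathcal M^\circ_\MK$ contains no compact curve, and a family of such pairs over a compact connected complex manifold has mutually isomorphic fibers.
\end{thm}

In \cite{I1}, Theorem~\ref{t:main} comes at the end of a computation in families.
The curvatures of the direct images of the cotangent bundle are compared by means of Yau's theorem and a pointwise calculation for hyperk\"ahler metrics.
This leads to a curvature equation, whose last term is shown separately to be independent of the metric.
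The equation is then applied to a family of metrics over $\mathbb P^1$.

We work on the single manifold $X$.
The key observation is that the Fujiki relation gives the equivariant $L^2$-determinant of $\Omega^1_X$ in closed form, for every invariant K\"ahler metric (Lemma~\ref{l:L2}).
As a result, the normalizing factors cancel against $L^2$-determinants before anything is differentiated (Proposition~\ref{p:fact}).
Theorem~\ref{t:main} then needs only the anomaly formula.
The curvature formula enters in Theorem~\ref{t:hess}, and only for one convenient metric.
Yau's theorem is not used at all.
Nor is the generic injectivity of the period map, by which $\sigma_\MK$ is glued together in \cite{I1}.

Several ingredients come from earlier work.
The plan of separating a corrected Quillen norm from a Hodge-theoretic factor follows the treatment of the BCOV invariant in \cite{FLY}, \cite{EFM}, and Lemma~\ref{l:W} is a simple case of the normalization by covolumes used there.
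Dai--Yoshikawa \cite[Theorem 3.2]{DY} apply the anomaly formula directly to K3 surfaces, and Maillot--R\"ossler \cite{MR} express $L^2$-metrics by cup products in their study of the BCOV invariant.
The basis of $H^{1,3}(X)$ used below, the identities of Lemma~\ref{l:char}, the descent of $\tau_\MK$ by continuity and the deduction of Theorem~\ref{t:iso} are Imaike's.
We prove all of these, and no result of \cite{I1} is assumed.

\section{Analytic torsion and its variation}

\subsection{Equivariant Quillen norms}\label{ss:Q}

Let $Y$ be a compact complex manifold of pure dimension, and let $g$ be an automorphism of $Y$ with $g^2=1$.
We allow $g=1$, in which case we omit it from the notation.
Fix a $g$-invariant K\"ahler metric $h$, and give $E=\Omega^p_Y$ the induced metric.
Let $E_q(\lambda)$ be the $\lambda$-eigenspace of $(\bar\partial+\bar\partial^*)^2$ on $E$-valued $(0,q)$-forms.
The series $\zeta_q(z)=\sum_{\lambda>0}\lambda^{-z}\Tr(g|_{E_q(\lambda)})$ has a meromorphic continuation which is regular at $0$, and the equivariant torsion is
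\[
\tau_g(E)=\exp\Bigl[-\sum_q(-1)^qq\,\zeta_q'(0)\Bigr].
\]
Choose bases of the $(\pm1)$-eigenspaces $H^{p,q}(Y)_\pm$ of $g^*$, and let $G^{p,q}_\pm$ be their $L^2$ Gram determinants.
An empty determinant is $1$.
The squared equivariant Quillen norm of these bases is
\[
Q_g(E)=\tau_g(E)\prod_q\bigl(G^{p,q}_+/G^{p,q}_-\bigr)^{(-1)^q}.
\]

\subsection{The anomaly formula and the curvature formula}

We use the convention $dd^c=\frac i{2\pi}\partial\bar\partial$.
Along $Y^g$, the tangent bundle is the orthogonal sum of holomorphic eigenbundles $T_\pm$.
Let $h_\pm$ be their metrics, and let $R_\pm$ be their Chern curvatures multiplied by $\frac i{2\pi}$.
A polynomial $\Phi$ in two matrices, invariant under conjugation of each, defines a closed form $\Phi(R_+,R_-)$, which we also call $\Phi$.
Examples are the homogeneous components of
\[
\Td_g(TY)=\Td(R_+)\det(1+e^{-R_-})^{-1},\qquad \ch_g(E)=\ch(E_+)-\ch(E_-),
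\]
where $E_\pm$ are the eigenbundles of $E|_{Y^g}$.

Suppose that $h$ depends smoothly on a real parameter $s$, and write a dot for $\partial/\partial s$.
Put
\[
\delta\Phi=\frac\partial{\partial\epsilon}\Big|_{\epsilon=0}
\Phi\bigl(R_++\epsilon h_+^{-1}\dot h_+,\ R_-+\epsilon h_-^{-1}\dot h_-\bigr).
\]
The operation $\delta$ obeys the Leibniz rule and sends a polynomial of degree $k$ to a $(k-1,k-1)$-form.
The transgression formula of Bott--Chern \cite{BC} reads
\begin{equation}\label{e:BC}
\dot\Phi=-dd^c\,\delta\Phi .
\end{equation}

\begin{thm}[Anomaly formula]\label{t:anom}
Along a smooth path of $g$-invariant K\"ahler metrics, with the bases of cohomology held fixed,
\[
\frac d{ds}\log Q_g(E)=\int_{Y^g}\delta\bigl(\Td_g(TY)\ch_g(E)\bigr).
\]
\end{thm}

\begin{proof}
See \cite{BGS} for $g=1$ and \cite[Theorem 2.5]{Bi} in general.
These sources give the integrated formula for the inverse determinant line, in terms of the Bott--Chern class represented by $-\int\delta\Phi\,ds$.
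\end{proof}

\begin{thm}[Curvature formula]\label{t:curv}
Let $\pi:\mathscr Y\to S$ be a proper holomorphic submersion, and let $g$ be an automorphism of $\mathscr Y$ over $S$ with $g^2=1$.
Equip $\mathscr Y$ with a $g$-invariant K\"ahler metric, and let $E=\Omega^p_{\mathscr Y/S}$.
Form $Q_g(E)$ fiberwise, using holomorphic frames of the vector bundles $(R^q\pi_*E)_\pm$.
Then $Q_g(E)$ is smooth, and
\[
-dd^c\log Q_g(E)=\Bigl[\int_{\mathscr Y^g/S}\Td_g(T\mathscr Y/S)\ch_g(E)\Bigr]^{(1,1)} .
\]
\end{thm}

\begin{proof}
See \cite[I, Theorem 0.1]{BGS} and \cite[Theorem 2.12]{Ma}.
\end{proof}

\section{Manifolds of $K3^{[2]}$-type and their involutions}

\subsection{Cohomology and the fixed surface}

Let $(X,\iota)$ be as in the introduction.
The Beauville--Bogomolov--Fujiki form $(\cdot,\cdot)$ on $H^2(X,\mathbb C)$ is symmetric, non-degenerate and $\iota^*$-invariant.
The space $H^{1,1}(X)$ is the orthogonal complement of $\eta$ and $\bar\eta$.
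We have $(\eta,\eta)=0$, $(\eta,\bar\eta)>0$, and $(\omega,\omega)>0$ for a K\"ahler class $\omega$.
The Fujiki relation $\int_Xx^4=3(x,x)^2$ has the polarized form
\begin{equation}\label{e:fujiki}
\int_Xx_1x_2x_3x_4=(x_1,x_2)(x_3,x_4)+(x_1,x_3)(x_2,x_4)+(x_1,x_4)(x_2,x_3).
\end{equation}
For these facts, see \cite{Be1}, \cite{Fu}, \cite{OG}.

The odd Betti numbers of $X$ vanish \cite{Go}, so $H^{1,q}(X)=0$ for even $q$.
Wedging with $\eta$ identifies $\Omega^1_X$ with $\Omega^3_X$, so $h^{1,3}=h^{3,1}=h^{1,1}$.

The eigenbundles of $TX|_F$ are $TF$ and the normal bundle $N$.
Both are isotropic for $\eta$, so they have rank two and $N\cong\Omega^1_F$.
Beauville \cite[Theorem 2]{Be2} deduced from the Lefschetz formulas that
\begin{equation}\label{e:chi}
\chi:=\chi(\OO_F)=\frac{t^2+7}8 .
\end{equation}

\subsection{Periods}\label{ss:periods}

This subsection is not needed for Theorem~\ref{t:main}.
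Let $M^\perp$ be the orthogonal complement of $M$ in the $K3^{[2]}$-lattice.
Joumaah \cite{Jo} attaches to $(M,\mathcal K)$ a component $\Omega^+_{M^\perp}$ of
\[
\{[\eta]\in\mathbb P(M^\perp_{\mathbb C})\,;\ (\eta,\eta)=0,\ (\eta,\bar\eta)>0\}
\]
and an arithmetic group $\Gamma$ acting on it.
The period $P(X,\iota)$ is the point of $\mathcal M_\MK=\Omega^+_{M^\perp}/\Gamma$ given by the line $H^{2,0}(X)$ under an admissible marking.
We write $\Def(X,\iota)$ for the smooth base of the Kuranishi family of the pair.

\begin{thm}\label{t:J}
The image $\mathcal M^\circ_\MK$ of $P$ is the complement of a divisor. Moreover:
\begin{enumerate}
\item[\rm(1)] An admissible marking lifts the period map of the Kuranishi family to an open embedding $\Def(X,\iota)\to\Omega^+_{M^\perp}$.
\item[\rm(2)] If $P(X,\iota)=P(X',\iota')$, then arbitrarily small representatives of the two Kuranishi families contain isomorphic pairs.
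\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Lemma 9.5 and Proposition 9.9]{Jo} for the image and \cite[Proposition 10.7]{Jo} for (2).
Statement (1) is the local Torelli theorem \cite{Be1}, restricted to the fixed locus of $\iota$ in $\Def(X)$.
\end{proof}

Smooth functions and forms on $\mathcal M^\circ_\MK$ are understood in the orbifold sense, as $\Gamma$-invariant objects on its preimage in $\Omega^+_{M^\perp}$.
The Bergman form, normalized as in \cite{I1}, is $\omega_{\mathcal M_\MK}=-dd^c\log(\eta,\bar\eta)$, where $\eta$ is a local holomorphic frame of the tautological line bundle.

\section{The invariant of a $K3^{[2]}$-type manifold with involution}

We write $x\doteq y$ if $x/y$ is a positive constant determined by the dimensions of the Hodge groups involved and of their eigenspaces.
Such a constant changes neither with the metric nor in a connected K\"ahler family.

\subsection{Gram determinants}

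\begin{lem}\label{l:gram}
Let $(Y,g)$ be as in \S\ref{ss:Q}, with dimension $\ell$ and K\"ahler form $\omega$.
If $p+q\leq\ell$ and $(v_j)$ is the chosen basis of $H^{p,q}(Y)_\pm$, then
\[
G^{p,q}_\pm\doteq\Bigl|\det\Bigl(\int_Yv_j\,\bar v_k\,\omega^{\ell-p-q}\Bigr)\Bigr| .
\]
\end{lem}

\begin{proof}
Since $\omega$ is invariant, $H^{p,q}(Y)_\pm$ has a Lefschetz decomposition.
Its summands are orthogonal both for the $L^2$-product and for the pairing on the right.
By Weil's formula for the Hodge star \cite[Proposition 6.29]{Vo}, the two pairings differ on the $r$-th summand by a nonzero factor depending only on $\ell,p,q,r$.
Now take determinants.
\end{proof}

Return to $(X,\iota,\omega)$, and set
\[
w=(\omega,\omega),\qquad B=(\eta,\bar\eta),\qquad \theta=\bar\eta/B .
\]
Thus $\theta$ is the class in $H^{0,2}(X)$ with $(\theta,\eta)=1$.
For $\alpha,\alpha'\in H^{1,1}(X)$, the relation \eqref{e:fujiki} gives
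\begin{equation}\label{e:two}
\int_X\alpha\,\overline{\alpha'}\,\omega^2=w\,(\alpha,\overline{\alpha'})+2(\alpha,\omega)(\overline{\alpha'},\omega),
\qquad
\int_X\theta\alpha\;\overline{\theta\alpha'}=B^{-1}(\alpha,\overline{\alpha'}).
\end{equation}
By the second identity, multiplication by $\theta$ is injective from $H^{1,1}(X)$ to $H^{1,3}(X)$, hence bijective.
It exchanges the eigenvalues of $\iota^*$.
We choose any bases $(\alpha^\pm_j)$ of $H^{1,1}(X)_\pm$ and use the bases $(\theta\alpha_j^\pm)$ of $H^{1,3}(X)_\mp$.
These choices do not involve $\omega$.

\begin{lem}\label{l:L2}
With these bases, $Q_\iota(\Omega^1_X)\doteq\tau_\iota(\Omega^1_X)\,(wB)^{-t}$.
\end{lem}

\begin{proof}
Let $r_\pm=\dim H^{1,1}(X)_\pm$ and $\Delta_\pm=|\det((\alpha_j^\pm,\overline{\alpha_k^\pm}))|>0$.
The first pairing in \eqref{e:two} is $w(\alpha,\overline{\alpha'})$ on $\omega^\perp$ and $3w(\alpha,\overline{\alpha'})$ on $\mathbb C\omega$, and it makes these two subspaces orthogonal.
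Hence Lemma~\ref{l:gram} gives
\[
G^{1,1}_\pm\doteq w^{r_\pm}\Delta_\pm,\qquad G^{1,3}_\mp\doteq B^{-r_\pm}\Delta_\pm .
\]
In the ratio $Q_\iota/\tau_\iota=G^{1,1}_-G^{1,3}_-/(G^{1,1}_+G^{1,3}_+)$ the numbers $\Delta_\pm$ cancel, and $r_+-r_-=t$.
\end{proof}

On $F$, choose bases of the spaces $H^{0,q}(F)$ and call their Gram determinants $G_q$.
For $q=0$ we take the indicator functions of the components, so that $G_0=\vol(F)$.
Put
\[
V=\vol_{L^2}(H^1(F,\mathbb Z)),\qquad W=G_2^{2}\,G_1^{-2}\,V .
\]

\begin{lem}\label{l:W}
The number $W$ does not depend on the K\"ahler metric.
\end{lem}

\begin{proof}
For $G_2$ this follows from Lemma~\ref{l:gram}.
The basis of $H^{0,1}(F)$ and its conjugate together form a basis of $H^1(F,\mathbb C)$ with Gram determinant $G_1^2$.
If $\Pi$ is the matrix expressing it in an integral basis, then $G_1^2/V=|\det\Pi|^2$, and $\Pi$ does not involve the metric.
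\end{proof}

\subsection{Factorization of the invariant}

Write
\[
a=c_1(TF),\quad b=c_2(TF),\quad n=c_1(N),\quad m=c_2(N),\quad c=a+n .
\]
Since $TX|_F=TF\oplus N$ as holomorphic hermitian bundles, $c_1(TX)|_F=c$ and $c_2(TX)|_F=b+an+m$. Therefore
\begin{equation}\label{e:Omega}
\Omega=an-n^2-5b+3m .
\end{equation}

\begin{lem}\label{l:char}
We have $\int_F\Omega=-24\chi$.
Moreover, the following identity holds in degree three between invariant polynomials of two $2\times2$ matrices:
\begin{equation}\label{e:char}
\bigl[\Td_\iota(TX)\ch_\iota(\Omega^1_X)-2\Td(TF)\bigr]_3=\frac1{48}\,c\,\Omega .
\end{equation}
\end{lem}

\begin{proof}
In cohomology $n=-a$ and $m=b$, because $N\cong\Omega^1_F$.
So $\int_F\Omega=-2\int_F(a^2+b)=-24\chi$ by Noether's formula.

For \eqref{e:char}, treat $a,b,n,m$ as independent variables and expand:
\begin{align*}
4\Td_\iota(TX)&=1+\frac c2+\frac{a^2+b+3an+3m}{12}+\cdots,\\
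\ch_\iota(\Omega^1_X)&=(n-a)+\Bigl(\frac{c(a-n)}2+m-b\Bigr)+\Bigl(\frac{n^3-a^3}6+\frac{ab-nm}2\Bigr)+\cdots .
\end{align*}
Thus $48[\Td_\iota\ch_\iota]_3$ equals
\[
(n-a)(a^2+b+3an+3m)+3c^2(a-n)+6c(m-b)+2(n^3-a^3)+6(ab-nm).
\]
The coefficient of $b$ is $4a-5c$, that of $m$ is $3c$, and the other terms add up to $cn(a-n)$.
The total is $4ab+c\,\Omega$, while $[\Td(TF)]_3=ab/24$.
\end{proof}

Define a function $u$ on $X$ and a corrected Quillen norm $\mathcal Q$ by
\[
u=\log\frac{\eta^2\wedge\bar\eta^2}{\omega^4/4!},\qquad
I=\frac1{48}\int_Fu\,\Omega,\qquad
\mathcal Q=Q_\iota(\Omega^1_X)\,Q(\OO_F)^{-2}\,e^I .
\]

\begin{prop}\label{p:fact}
For every invariant K\"ahler form,
\[
\tau_\MK(X,\iota)\doteq\mathcal Q\cdot B^{\frac{(t+1)(t+7)}8}\cdot W .
\]
\end{prop}

\begin{proof}
By \eqref{e:fujiki}, $\vol(X)=w^2/8$ and $\int_X\eta^2\wedge\bar\eta^2=2B^2$.
Hence $-\log\varphi=u+2\log(w/4B)$, and Lemma~\ref{l:char} gives $A=e^I(4B/w)^\chi$.
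By \eqref{e:chi}, the exponent of $\vol(X)$ in $\tau_\MK$ is $(\chi-t)/2$.
Using Lemma~\ref{l:L2} and $Q(\OO_F)=\tau(\OO_F)G_0G_1^{-1}G_2$, we obtain
\begin{align*}
\tau_\iota(\Omega^1_X)&\doteq Q_\iota(\Omega^1_X)\,w^tB^t,\\
\vol(X)^{(\chi-t)/2}A&\doteq e^I\,w^{-t}B^\chi,\\
\tau(\OO_F)^{-2}\vol(F)^{-2}\,V&=Q(\OO_F)^{-2}\,W .
\end{align*}
Multiply the three lines, and note that $\chi+t=(t+1)(t+7)/8$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Join two invariant K\"ahler forms by a line segment, keeping $\eta$ and all bases fixed.
Then $B$ and $W$ are constant, so by Proposition~\ref{p:fact} it suffices to show that $\mathcal Q$ is constant.

Locally, $u$ is the sum of $-\log\det h$ and a pluriharmonic function independent of $s$.
Hence $c=dd^cu$ and $\delta c=\Tr(h^{-1}\dot h)=-\dot u$ on $F$.
Apply Theorem~\ref{t:anom} to $(X,\iota,\Omega^1_X)$ and to $(F,1,\OO_F)$.
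As $F$ is a surface, only polynomials of degree three contribute.
By \eqref{e:char}, Stokes' theorem and \eqref{e:BC},
\begin{align*}
48\,\frac d{ds}\log\frac{Q_\iota(\Omega^1_X)}{Q(\OO_F)^2}
&=\int_F\bigl(\delta c\cdot\Omega+c\wedge\delta\Omega\bigr)
=\int_F\bigl(-\dot u\,\Omega+u\,dd^c\delta\Omega\bigr)\\
&=-\int_F\bigl(\dot u\,\Omega+u\,\dot\Omega\bigr)=-48\,\dot I .
\end{align*}
This says that $\frac d{ds}\log\mathcal Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hess}]
Let $\pi:\X\to S$ be the Kuranishi family of $(X,\iota)$ over a polydisc, which we shrink as needed.
Then $\F\to S$ is also a proper submersion.

We first find an invariant K\"ahler metric on $\X$.
The invariant part of $H^2(X,\mathbb R)$ is a rational subspace of type $(1,1)$ containing a K\"ahler class, so it contains an integral K\"ahler class $\kappa\in H^2(X,\mathbb Z)=H^2(\X,\mathbb Z)$.
Since $\iota^*=-1$ on $H^2(\X,\OO_\X)=H^0(S,R^2\pi_*\OO_\X)$, the image of $\kappa$ in this group is zero.
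Thus $\kappa$ is the class of a holomorphic line bundle on $\X$.
Give it a metric whose Chern form is positive on $X$, add to this form a large multiple of a K\"ahler form from $S$, and average over $\iota$.
The result is a K\"ahler form near $X$.
By Theorem~\ref{t:main}, we may use it to compute $\tau_\MK$ on every fiber.

Choose $\eta$, the $\alpha_j^\pm$ and the bases on $\F$ as holomorphic frames of the corresponding direct images.
Then $\theta$ is the frame of $R^2\pi_*\OO_\X$ dual to $\eta$, so it is holomorphic, and so are the $\theta\alpha_j^\pm$.
Since $\eta^2$ is a holomorphic frame of $K_{\X/S}$, we have $c_1(T\X/S)=dd^cu$ on $\X$.
The form $\Omega$, now built from the relative tangent bundles, is closed on $\F$.
Theorem~\ref{t:curv} and \eqref{e:char} therefore give
\[
-dd^c\log\frac{Q_\iota(\Omega^1_{\X/S})}{Q(\OO_\F)^2}=\frac1{48}\int_{\F/S}dd^cu\wedge\Omega=dd^cI .
\]
So $\log\mathcal Q$ is pluriharmonic.
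By Proposition~\ref{p:fact}, $\tau_\MK$ is smooth on $S$ and
\begin{equation}\label{e:local}
-dd^c\log\tau_\MK=\frac{(t+1)(t+7)}8\,P^*\omega_{\mathcal M_\MK}-dd^c\log W .
\end{equation}

For the $L^2$-metrics of any fiberwise K\"ahler metric, we have
\begin{align*}
-dd^c\log G_1&=c_1(R^1\pi_*\OO_\F),\\
-dd^c\log G_2&=-c_1(\pi_*K_{\F/S}),\\
-dd^c\log V&=c_1(\pi_*\Omega^1_{\F/S})+c_1(R^1\pi_*\OO_\F).
\end{align*}
The first line is the definition of the Chern form, and the second is Serre duality.
For the third, an integral basis is a holomorphic frame of the flat bundle with fibers $H^1(F,\mathbb C)$, and the Hodge filtration identifies the determinant of this bundle isometrically with $\det\pi_*\Omega^1_{\F/S}\otimes\det R^1\pi_*\OO_\F$.
Hence $-dd^c\log W$ is the right-hand side of \eqref{e:sigma}.

Finally, $\tau_\MK$ is continuous on each Kuranishi space, so by Theorem~\ref{t:J}(2) it takes the same value on pairs with the same period.
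It thus descends to $\mathcal M^\circ_\MK$, where it is smooth by Theorem~\ref{t:J}(1).
The form $\sigma_\MK:=-dd^c\log\tau_\MK-\frac{(t+1)(t+7)}8\omega_{\mathcal M_\MK}$ is then globally defined and smooth, and \eqref{e:local} shows that it satisfies \eqref{e:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
The three bundles in \eqref{e:sigma} vanish, so one of the two functions $\pm\log\tau_\MK$ is strictly plurisubharmonic.
Such a function has no maximum on a curve, which excludes compact curves.
Its pullback to the compact connected base of a family is plurisubharmonic, hence constant.
By strictness, the local lifts of the period map of the family are constant.
By Theorem~\ref{t:J}(1), so are the local classifying maps to Kuranishi spaces.
The isomorphism class of the fiber is therefore locally constant.
\end{proof}

\begin{rem}\label{r:sign}
The sign discrepancy in \cite{I1} can be seen in the term $dd^c\log A$, which has a minus sign in Proposition 3.6 there and a plus sign where that proposition is quoted in the proof of Theorem 3.12.
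We show that $\int_F(\log\varphi)\Omega$ does depend on the metric.
By Theorem~\ref{t:main}, it follows that no coefficient other than $-1/48$ in \eqref{e:A} gives an invariant.

Near a point of $F$, take coordinates $(z,y)\in\mathbb C^2\times\mathbb C^2$ with $\iota(z,y)=(z,-y)$.
Let $|y|_z^2$ be the squared norm of $\sum y_j\,\partial/\partial y_j$ at $(z,0)$.
Let $\rho(z)$ be a real smooth function with small support, and let $\lambda(y)$ be an even cutoff function equal to $1$ near $0$.
For small $s$, the form
\[
\omega+\tfrac i2\partial\bar\partial\bigl[\lambda(y)(e^{s\rho(z)}-1)|y|_z^2\bigr]
\]
is an invariant K\"ahler form in the class of $\omega$.
It leaves the metric on $TF$ unchanged and multiplies that on $N$ by $e^{s\rho}$.
Thus $\log\varphi|_F$ increases by $2s\rho$, while $n$ and $m$ become $n+2x$ and $m+nx+x^2$, where $x=-s\,dd^c\rho$.
By \eqref{e:Omega}, $\int_F(\log\varphi)\Omega$ is a polynomial in $s$ in which $s^3$ has the coefficient $-2\int_F\rho\,(dd^c\rho)^2$.
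Take $\rho=k(\log|z|^2)$, where $k$ is non-increasing, equal to $1$ near $-\infty$, and eventually $0$.
The mass of $(dd^c\rho)^2$ on the ball $\log|z|^2\le r$ is $k'(r)^2$.
So the coefficient is $-2\int k\,d(k'^2)=2\int k'(r)^3\,dr\neq0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be1} A.~Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} 18 (1983), 755--782.

\bibitem{Be2} A.~Beauville, Antisymplectic involutions of holomorphic symplectic manifolds, \emph{J. Topol.} 4 (2011), 300--304.

\bibitem{Bi} J.-M.~Bismut, Equivariant immersions and Quillen metrics, \emph{J. Differential Geom.} 41 (1995), 53--157.

\bibitem{BGS} J.-M.~Bismut, H.~Gillet and C.~Soul\'e, Analytic torsion and holomorphic determinant bundles I, II, III, \emph{Comm. Math. Phys.} 115 (1988), 49--78, 79--126, 301--351.

\bibitem{BC} R.~Bott and S.~S.~Chern, Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections, \emph{Acta Math.} 114 (1965), 71--112.

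\bibitem{DY} X.~Dai and K.-I.~Yoshikawa, Analytic torsion for log-Enriques surfaces and Borcherds product, arXiv:2009.10302.

\bibitem{EFM} D.~Eriksson, G.~Freixas i Montplet and C.~Mourougane, BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures, \emph{Duke Math. J.} 170 (2021), 379--454.

\bibitem{FLY} H.~Fang, Z.~Lu and K.-I.~Yoshikawa, Analytic torsion for Calabi--Yau threefolds, \emph{J. Differential Geom.} 80 (2008), 175--259.

\bibitem{Fu} A.~Fujiki, On the de Rham cohomology group of a compact K\"ahler symplectic manifold, \emph{Adv. Stud. Pure Math.} 10 (1987), 105--165.

\bibitem{Go} L.~G\"ottsche, The Betti numbers of the Hilbert scheme of points on a smooth projective surface, \emph{Math. Ann.} 286 (1990), 193--207.

\bibitem{I1} D.~Imaike, Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, I: Construction of an invariant, arXiv:2406.18023.

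\bibitem{I2} D.~Imaike, Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, II: the singularity of the invariant (with an appendix by K.-I.~Yoshikawa), arXiv:2411.13911.

\bibitem{I3} D.~Imaike, Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, III: relation with the BCOV invariant, arXiv:2412.00041.

\bibitem{Jo} M.~Joumaah, Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type, \emph{Math. Z.} 283 (2016), 761--790.

\bibitem{Ma} X.~Ma, Submersions and equivariant Quillen metrics, \emph{Ann. Inst. Fourier} 50 (2000), 1539--1588.

\bibitem{MR} V.~Maillot and D.~R\"ossler, On a conjecture of H.~Fang, Z.~Lu and K.-I.~Yoshikawa, arXiv:1003.4480.

\bibitem{OG} K.~O'Grady, Irreducible symplectic 4-folds numerically equivalent to $(K3)^{[2]}$, \emph{Commun. Contemp. Math.} 10 (2008), 553--608.

\bibitem{Qu} D.~Quillen, Determinants of Cauchy--Riemann operators over a Riemann surface, \emph{Funct. Anal. Appl.} 19 (1985), 31--34.

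\bibitem{RS} D.~B.~Ray and I.~M.~Singer, Analytic torsion for complex manifolds, \emph{Ann. of Math.} 98 (1973), 154--177.

\bibitem{Vo} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge University Press, 2002.

\bibitem{Yo} K.-I.~Yoshikawa, K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space, \emph{Invent. Math.} 156 (2004), 53--117.

\end{thebibliography}

\end{document}
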